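# Weak-Coupling Laws for Localization and Superfluidity of Bosons in Quasiperiodic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak repulsion spreads a localized condensate over many wells of a quasiperiodic lattice. We determine this state in the limit of small coupling $g$, for an infinite chain with $d$ secondary lattices. The positions and populations of the localization centers, the equation of state and the localization length are obtained with their exact leading constants. The Gross-Pitaevskii superfluid fraction is positive for every $g>0$. For almost all frequencies it vanishes as $\exp[-g^{-d/(d+2)+o(1)}]$, and for the golden mean it descends a staircase of Fibonacci powers. A matching upper bound holds for the exact Bose-Hubbard ground state. The results are proved without any expansion in the hopping, and cover the whole localized phase of the Aubry-André model at Diophantine frequency.

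---

Interference can confine a quantum particle in a random or quasiperiodic potential [1,2]. Repulsion between bosons works against this confinement. Superlattices for cold atoms allow both effects to be tuned, and both have been observed [3].

Schulte et al. [4] solved the Gross-Pitaevskii equation (GPE) numerically for a main lattice and two weak secondary ones. They found that the number of localization centers grows with the coupling $g$, that the localization length hardly changes, and that the superfluid fraction drops at small $g$. Later studies computed superfluid fractions, participation ratios [5] and excitation spectra [6]. In the localized regime they too rely on numerically determined ground states.

More is known analytically for random potentials. There the filling of individual localized states was described in [7], and the control of phase coherence by weak links in [8]. Rigorous results exist for random point scatterers, including regimes with an arbitrarily small superfluid fraction [9]. We borrow these physical pictures, and the practice of labeling wells by their local phase [10]. To our knowledge, neither a rigorous description of the fragmented state nor the weak-coupling law of its superfluid fraction has been given for a quasiperiodic lattice.

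Here we derive both. The main results are Eqs. (15)–(17), (20) and (23). The first part of the paper treats the ideal gas, where Aubry duality reduces the band edge to the bare potential. The second part treats screening, localization and superfluidity in the interacting gas.

## I. Ideal lattice gas

### A. Model

We use the tight-binding form of the superlattice of [4], without a trap and with the hopping as energy unit:

$$(H_\theta f)_n=-f_{n+1}-f_{n-1}-2\sum_{j=1}^d\lambda_j\cos(2\pi x_{n,j})f_n,\qquad x_n=\theta+n\alpha . \tag{1}$$

Here $\lambda_j>0$, and the local phase $x_n$ is reduced to the torus $[-\frac12,\frac12)^d$. The Aubry-André model has $d=1$, and the geometry of [4] has $d=2$. The frequencies are Diophantine:

$$\operatorname{dist}(k\cdot\alpha,\mathbb Z)\ge c|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^d). \tag{2}$$

In particular, $|x_m-x_n|\ge c|m-n|^{-\tau}$ for $m\neq n$. Almost every $\alpha$ satisfies (2) for each $\tau>d$.

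Let $E_0$ be the bottom of the spectrum, which is independent of $\theta$, and let $\gamma$ be the Lyapunov exponent at $E_0$. Our only further assumption is that the ideal gas is localized when the lattices are aligned:

**(L)** *$H_0$ has an exponentially decaying eigenvector $u$ with energy $E_0$.*

We show below that (L) holds for $d=1$ whenever $\lambda>1$. For $d\ge2$ it holds for almost every $\alpha$ whenever $\max_j\lambda_j>1$.

We absorb the coupling into the wave function, $\Phi=\sqrt g\,\phi$, where $\phi^2$ has spatial mean one. Thus $g$ is the on-site interaction times the filling, and the GPE reads

$$H_\theta\Phi+\Phi^3=\mu\Phi,\qquad \epsilon:=\mu-E_0>0. \tag{3}$$

Its ground state is the unique bounded positive solution. We recall the standard argument (cf. [11]).

Let $y\ge0$ be a bounded subsolution and $Y>0$ a bounded supersolution. If $y$ has finite support or $\inf Y>0$, then $y\le Y$. Indeed, suppose $\sigma=\sup y/Y>1$. Along sites approaching the supremum, $(H-\mu)(\sigma Y-y)$ is at most $o(1)$. It is also at least $y^3-\sigma Y^3=(\sigma^3-\sigma)Y^3-o(1)$, a contradiction.

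A large constant is a supersolution. Every sufficiently long interval has a Dirichlet ground state with energy below $E_0+\epsilon/2$. Scaled to height $\sqrt{\epsilon/2}$, it is a subsolution. Monotone iteration therefore gives a solution. Comparison with these subsolutions, together with the bound $\Phi_{n\pm1}\le C\Phi_n$ from (3), shows that every bounded positive solution has a positive infimum. Hence it is unique.

Uniqueness and compactness give $\Phi_n=\Phi(x_n)$, with $\Phi$ continuous in the phase and in $\mu$. They also show that ground states on large rings converge to $\Phi$ away from the closing bond. Finally, $g=\int\Phi(x)^2dx$ increases strictly with $\mu$.

### B. Localized ground state

With $\hat f(p)=\sum_nf_ne^{2\pi inp}$, the Hamiltonian becomes

$$\widehat{H_\theta f}(p)=-2\cos(2\pi p)\hat f(p)-\sum_j\lambda_j\big[e^{2\pi i\theta_j}\hat f(p+\alpha_j)+e^{-2\pi i\theta_j}\hat f(p-\alpha_j)\big]. \tag{4}$$

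At $\theta=0$ all hopping terms are negative in both position and momentum space.

To verify (L), we first construct a bounded solution at $E_0$. For $E<E_0$ let $G_\theta=(H_\theta-E)^{-1}$, and expand it in powers of $\Lambda-H_\theta$ with $\Lambda$ large. Its entries are positive. By (4), each term of $G_\theta(0,0)$ is largest at $\theta=0$. By translation and the Cauchy-Schwarz inequality, all entries of $G_0$ are then at most $\Gamma:=G_0(0,0)$.

For $m\le n$ write $G_0(m,n)=v^-_mv^+_n$, with positive solutions satisfying $v^-_{n+1}v^+_n-v^-_nv^+_{n+1}=1$. From site $n$ to site $n+1$, the ratio $v^+/v^-$ is multiplied by $G_0(n,n+1)/[1+G_0(n,n+1)]$. Therefore

$$G_0(m,n)^2\le\Gamma^2\left(\frac{\Gamma}{1+\Gamma}\right)^{|m-n|}.$$

If $\Gamma$ stayed bounded as $E\uparrow E_0$, so would $\|G_0\|$, which is impossible. A limit point of $G_0(\cdot,0)/\Gamma$ thus solves $H_0u=E_0u$, with $0\le u_n\le u_0=1$.

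Such a solution decays exponentially by two published results.

- For $d=1$, $\lambda>1$ and Diophantine $\alpha$, the almost-localization theorem of [12] gives exponential decay of every solution with $u_0=1$ and $|u_n|\le1+|n|$ at any nonresonant phase. This includes $\theta=0$.
- For an analytic potential whose Lyapunov exponent has a positive lower bound at all energies and frequencies, at a fixed phase and for almost every $\alpha$, all such solutions decay exponentially ([13], Theorem 10.1 of the book and its proof). Herman's bound $\ln\max_j\lambda_j$ [14] supplies the hypothesis.

From now on we assume (L), normalize $\sum u_n^2=1$, and put

$$\psi=\hat u,\qquad P=\sum_nu_n^4,\qquad a_j(p)=\lambda_j\psi(p)\psi(p+\alpha_j).$$

Taking the modulus in either representation cannot raise the energy, and eigenvalues are simple. So we may take $u>0$ and $\psi\ge0$. By (4), a zero of $\psi$ would propagate along a dense orbit. Hence $\psi$ is analytic and *strictly positive*. For $d=1$, this edge state and its dual are also constructed in the appendix of [15].

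### C. Analysis of the band edge

Write any state as a superposition of translates of $u$, that is, $f=u*w$ or $\hat f=\psi\hat w$. Since $1/\psi$ is analytic, the norms of $f$ and $w$ are comparable, and the kernel taking $f$ to $w$ decays exponentially. Using the equation for $\psi$ to eliminate $\cos2\pi p$ from (4) gives the identity

$$\mathcal E(f):=\langle f,(H_\theta-E_0)f\rangle=\sum_j\int_0^1a_j(p)\,\big|e^{2\pi i\theta_j}\hat w(p+\alpha_j)-\hat w(p)\big|^2dp. \tag{5}$$

The function inside the modulus has Fourier coefficients $z_{n,j}=(e^{2\pi ix_{n,j}}-1)w_n$. Since $c\le a_j\le C$, Parseval's identity yields

$$c\sum_n|x_n|^2|w_n|^2\le\mathcal E(f)\le C\sum_n|x_n|^2|w_n|^2. \tag{6}$$

Up to constants, the hopping has disappeared. This is the key estimate.

The exact energy of a well is given by a variational problem of the kind used in homogenization [16]:

$$Q(\theta)=\inf_{\chi\ \rm real}\sum_j\int_0^1a_j(p)\big[2\pi\theta_j+\chi(p+\alpha_j)-\chi(p)\big]^2dp. \tag{7}$$

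This is a quadratic form. By Cauchy-Schwarz, $Q(\theta)\ge4\pi^2\sum_j\theta_j^2/\!\int a_j^{-1}$, so it is positive definite. For $d=1$ equality holds, because the differences $\chi(p+\alpha)-\chi(p)$ are dense among functions of mean zero:

$$Q=\kappa\theta^2,\qquad \kappa=4\pi^2\lambda\Big/\int_0^1\frac{dp}{\psi(p)\psi(p+\alpha)}. \tag{8}$$

We write $\omega$ for the volume of the ellipsoid $Q\le1$.

Fix a small $\eta>0$ and large constants $A$ and $B$. Put $R=\lceil A\ln(1/\epsilon)\rceil$, and call a site *resonant* if $|x_n|\le B\sqrt\epsilon$. Resonant sites are at least $c\epsilon^{-1/(2\tau)}\gg R$ apart. We take $B$ so large that every site with $Q(x_n)\le2\epsilon$ is resonant. All estimates refer to $\epsilon\to0$ and are uniform in $\theta$.

*Counting levels.* Let $e_1\le e_2\le\dots$ be the Dirichlet eigenvalues on an interval $I$. If $f$ is supported in $I$, a fixed fraction of $\|w\|^2$ lies within a fixed distance $K$ of $I$. Let $r_1\le r_2\le\dots$ be the values of $|x_n|$ in this enlarged interval. Imposing $w_n=0$ at the first $i-1$ of these sites, the min-max principle and (6) give

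$$e_i-E_0\ge cr_i^2,\qquad r_i\ge c\left(\frac{i-1}{|I|}\right)^\tau . \tag{9}$$

The second bound follows from (2), since two of any $i$ sites lie within $C|I|/(i-1)$ of each other.

*A single well.* Let site $0$ be resonant and let $f$ be supported in $|n|\le3R$. Then

$$\begin{aligned}\|f-w_0u\|^2&\le CR^{2\tau}\mathcal E(f)+\epsilon^2\|f\|^2,\\ \mathcal E(f)&\ge(1-o(1))\,Q(\theta)|w_0|^2-\epsilon^2\|f\|^2.\end{aligned} \tag{10}$$

To see this, truncate $w$ to $|n|\le4R$. The error $Ce^{-cR}\|f\|$ is covered by the $\epsilon^2$ terms when $A$ is large. For $0<|n|\le4R$ we have $|x_n|\ge cR^{-\tau}$, so (6) gives the first line.

For the second line, replace $z_{0,j}$ by $2\pi i\theta_jw_0$, and every other $z_{n,j}$ by $(e^{2\pi in\alpha_j}-1)w_n$. Each coefficient vector $z_n$ changes by a relative amount $O(|\theta|R^\tau)=o(1)$. The function inside the modulus in (5) becomes $2\pi i\theta_jw_0+\hat w(p+\alpha_j)-\hat w(p)$. Dividing by $iw_0$ and taking the real part leaves a competitor in (7).

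Conversely, choose a real trigonometric polynomial $\chi$, linear in $\theta$, that attains (7) to within $\zeta|\theta|^2$. Here $\zeta>0$ is arbitrary. Inserting $\hat w=1+i\chi$ into (5) gives an exponentially decaying state $u^\theta$ with

$$\|u^\theta-u\|=O(|\theta|),\qquad\mathcal E(u^\theta)\le Q(\theta)+\zeta|\theta|^2+O(|\theta|^3). \tag{11}$$

*Empty intervals.* Let $D_\pm(n)$ be the distance from $n$ to the nearest site $s$ with $Q(x_s)\le(1\pm\eta)\epsilon$. Then

$$D_+(n)>2R\quad\Longrightarrow\quad e_1\big([n-R,n+R]\big)-\mu\ge\eta\epsilon/2. \tag{12}$$

If no resonant site lies within $2R$ of $n$, this follows from (9) for large $B$. Otherwise take that site as the origin. By (10), a normalized eigenvector with $\mathcal E\le2\epsilon$ has $|w_0|=1+o(1)$, and hence $\mathcal E\ge(1+\eta-o(1))\epsilon$.

### D. Decay between the wells

Fix $E=E_0-\delta$. The ratio $G(0,n)/G(0,n-1)$ is a positive continuous function of $x_n$, and its logarithm has mean $-\gamma(E)$. Such averages converge uniformly along the orbit. By the Thouless formula, $\gamma(E)$ decreases strictly to $\gamma$ as $\delta\to0$. For small $\delta$ we therefore have

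$$c\,e^{-(\gamma+\eta)|m-n|}\le G(m,n)\le Ce^{-\gamma|m-n|}. \tag{13}$$

Since $u=\delta Gu$ implies $u_n\ge\delta G(n,0)u_0$, assumption (L) gives $\gamma>0$. We take $\eta<\gamma/2$.

Let $I=[n-R,n+R]$ with $D_+(n)>2R$. By Cramer's rule, its Green function $G_I(n,n\pm R;\mu)$ is the determinant of $H-\mu$ on a subinterval, divided by $\prod_i(e_i-\mu)$. Lowering the energy from $\mu$ to $E$ increases the numerator. Also $G_I\le G$ at energy $E$, by positivity. Hence

$$0\le G_I(n,n\pm R;\mu)\le Ce^{-\gamma R}\prod_i\Big(1+\frac{\delta+\epsilon}{e_i-\mu}\Big).$$

By (12), the factor with $i=1$ is at most $C/\epsilon$. For $i\ge2$ the lower bound (9) is much larger than $\epsilon$. The logarithm of the remaining product is thus at most

$$|I|\int_0^1\ln(1+C\delta s^{-2\tau})\,ds,$$

which is below $\eta R/2$ for small $\delta$. Choosing $A$ large, we obtain $G_I(n,n\pm R;\mu)\le\frac12e^{-(\gamma-\eta)(R+1)}$.

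Now let $y\ge0$ be bounded, with $(H-\mu)y\le0$. Applying $G_I$ gives $y_n\le e^{-(\gamma-\eta)(R+1)}\max_\pm y_{n\pm(R+1)}$. This step can be repeated as long as $D_+>2R$, so

$$y_n\le(\sup y)\,e^{-(\gamma-\eta)[D_+(n)-2R]}. \tag{14}$$

## II. Interacting lattice gas

### A. Screening of the deepest wells

*As $g\to0$, uniformly in $n$ and $\theta$,*

$$\Phi_n=\sum_s\sqrt{\frac{[\epsilon-Q(x_s)]_+}{P}}\;u_{n-s}+o(\sqrt\epsilon). \tag{15}$$

*The localization centers are the sites with $Q(x_s)<\epsilon$. The chemical potential and the density $\nu=\omega\epsilon^{d/2}$ of centers obey*

$$g\simeq\frac{2\omega}{(d+2)P}\,\epsilon^{1+d/2},\qquad \nu\simeq\omega^{\frac2{d+2}}\Big[\frac{(d+2)Pg}{2}\Big]^{\frac d{d+2}}, \tag{16}$$

*where $\simeq$ means that the ratio tends to one.*

To prove this, apply (14) to $y=\Phi$. For large $A$, it gives $\Phi_n^2\le\epsilon^{d+3}$ at distance $3R$ or more from all resonant sites.

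Take a resonant site as the origin. Let $f$ be the restriction of $\Phi$ to $|n|\le3R$, and let $M=\|f\|^2$. Multiplying (3) by $f$ and summing gives

$$\mathcal E(f)+\sum_nf_n^4=\epsilon M+O(\epsilon^{d+3}).$$

Suppose $M>\epsilon^2$. Then $\mathcal E(f)\le2\epsilon M$, and the first line of (10) gives $\|f-\sqrt M\,u\|=o(\sqrt M)$. Therefore $\sum f_n^4=(P+o(1))M^2$. The second line of (10) now yields

$$PM\le[\epsilon-Q(\theta)]_++o(\epsilon),\qquad\|f-\sqrt M\,u\|=o(\sqrt\epsilon).$$

Both statements are trivial if $M\le\epsilon^2$.

For the opposite inequality, note that $H+\Phi^2-\mu\ge0$, because this operator annihilates the positive function $\Phi$. Its expectation in the state (11) gives

$$0\le Q(\theta)-\epsilon+PM+\zeta B^2\epsilon+o(\epsilon).$$

As $\zeta$ is arbitrary, $PM=[\epsilon-Q(\theta)]_++o(\epsilon)$. This proves (15).

The local phases are equidistributed. Summing over wells therefore gives $g=P^{-1}\int[\epsilon-Q]_+\,d\theta+o(\epsilon^{1+d/2})$, which is (16).

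The condensate thus forms a Thomas-Fermi cloud in the space of local phases. The interaction lifts each filled well to the level $\mu$, and leaves the shape of the state in that well unchanged to leading order.

### B. Analysis of the localization length

*For every $\eta>0$ there is a constant $C$ such that, for small $g$ and all $n$,*

$$\epsilon^{C}e^{-(\gamma+\eta)D_-(n)}\le\Phi_n\le\epsilon^{-C}e^{-(\gamma-\eta)D_+(n)}. \tag{17}$$

The upper bound is (14). For the lower bound, (15) gives $\sup\Phi^2=O(\epsilon)$. Therefore

$$(H-E)\Phi=(\delta+\epsilon-\Phi^2)\Phi\ge\delta\Phi/2,$$

and so $\Phi_n\ge\frac\delta2G(n,s)\Phi_s$ for every $s$. Choose the nearest $s$ with $Q(x_s)\le(1-\eta)\epsilon$. There $\Phi_s\ge c\sqrt\epsilon$ by (15), and (13) finishes the proof.

The prefactors correspond to distances of order $\ln(1/\epsilon)$, whereas the centers are a power of $1/\epsilon$ apart. The density therefore decays with the ideal-gas length $1/(2\gamma)$ across the empty stretches. This explains the insensitivity to $g$ seen in [4].

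### C. Analysis of the superfluid response

On a ring of $L$ sites, impose a total phase twist $\xi$ at fixed norm. The superfluid fraction is the limit of $L^2\Delta E/(\xi^2\sum\Phi_n^2)$ as $\xi\to0$. For a state $\Phi h$ with $h_{L+1}=e^{i\xi}h_1$, the energy exceeds its untwisted minimum by

$$\sum_n\Phi_n\Phi_{n+1}|h_{n+1}-h_n|^2+\frac12\sum_n\Phi_n^4(|h_n|^2-1)^2.$$

Let $S=\sum_n(\Phi_n\Phi_{n+1})^{-1}$. A pure phase $h$ achieves $\Delta E\le\xi^2/S$. The second sum then forces $|h_1|\to1$ for the minimizer, and Cauchy-Schwarz bounds the first sum below by $|h_1|^2|e^{i\xi}-1|^2/S$. Letting $L\to\infty$ gives Leggett's formula [17], whose exactness for the one-dimensional GPE is known [9]:

$$\frac1{f_s}=g\int\frac{dx}{\Phi(x)\Phi(x+\alpha)}. \tag{18}$$

In particular, $f_s>0$ for every $g>0$.

Let $\ell(t)$ be the largest distance between consecutive sites with $Q(x_n)\le t$, maximized over $\theta$. For small $t$,

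$$\omega^{-1}t^{-d/2}\le\ell(t)\le Ct^{-\tau/2}. \tag{19}$$

The left side is the mean distance between such sites. For the right side, take a smooth bump $\beta$ of integral one and radius $r=c\sqrt t$ inside the ellipsoid. The Fejér average of $\beta(x_n)$ over $|n|<T$ differs from one by at most

$$\sum_{k\neq0}\frac{|\hat\beta_k|}{4T^2\operatorname{dist}(k\cdot\alpha,\mathbb Z)^2}\le\frac{Cr^{-2\tau}}{T^2}.$$

Here we summed over dyadic shells, using that the points $k\cdot\alpha$ with $|k|\le J$ are $cJ^{-\tau}$ apart and that $\hat\beta_k$ decays rapidly beyond $|k|=1/r$. The ellipsoid is therefore visited once $T\ge C'r^{-\tau}$.

Our central result is the following. *For every $\eta>0$ and all sufficiently small $g$,*

$$\boxed{(1-\eta)\,\gamma\,\ell\big((1+\eta)\epsilon\big)\le\ln\frac1{f_s}\le(1+\eta)\,\gamma\,\ell\big((1-\eta)\epsilon\big).} \tag{20}$$

For the upper bound, insert the left side of (17) into (18), and use $D_-(n)+D_-(n+1)\le\ell((1-\eta)\epsilon)$.

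For the lower bound, choose $\theta$ so that the bond $(0,1)$ lies in the middle of a longest stretch for the threshold $(1+2\eta)\epsilon$. Shifting $\theta$ by at most $c\eta\sqrt\epsilon$ keeps $Q>(1+\eta)\epsilon$ throughout that stretch. On a set of phases of measure $c\epsilon^{d/2}$, we thus have $D_+(0)+D_+(1)\ge\ell((1+2\eta)\epsilon)-2$. The right side of (17) then bounds the integral (18) from below.

By (19), all powers of $\epsilon$ are negligible in the logarithm. Renaming $\eta$ gives (20).

Combining (16), (19) and (20), we obtain for almost every $\alpha$

$$f_s=\exp\!\big[-g^{-d/(d+2)+o(1)}\big]. \tag{21}$$

The exponent is $1/3$ for a bichromatic lattice and $1/2$ for the three-color geometry of [4].

For the golden mean $\alpha=(\sqrt5-1)/2$ the law is fully explicit. Here $\gamma=\ln\lambda$ [18], and the ellipsoid is an interval of length $\nu\simeq(6Pg/\kappa)^{1/3}$. The length $\ell$ is the smallest number of consecutive orbit points that leave no gap larger than $\nu$.

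Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. By the three-gap theorem [19], the largest gap among $T$ points is $\alpha^{k-2}$ when $F_k\le T<F_{k+1}$. Setting $g_k=\kappa\,\alpha^{3(k-2)}/(6P)$, we find for every $\lambda>1$, as $k\to\infty$,

$$f_s=\lambda^{-(1+o(1))F_k}\qquad\text{for}\quad(1+\eta)g_k\le g\le(1-\eta)g_{k-1}. \tag{22}$$

Each time $g$ falls by the factor $\alpha^{-3}=2+\sqrt5$, the logarithm of $f_s$ steps to the next Fibonacci number.

The threshold $\lambda=1$ is sharp. For $d=1$ and $\lambda<1$, let $\psi$ be the function constructed above at coupling $1/\lambda$. By (4), $\psi(x_n)$ is a positive solution at $E_0$. Then $\sqrt\epsilon\,\psi/\max\psi$ is a subsolution of (3) and $\sqrt\epsilon\,\psi/\min\psi$ is a supersolution. Equation (18) gives $f_s\ge(\min\psi/\max\psi)^4$ for all $g$.

### D. Beyond the Gross-Pitaevskii description

The suppression of superfluidity survives quantum fluctuations. On a ring, consider

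$$\mathcal K=\sum_{m,n}(H-\mu)_{mn}b_m^\dagger b_n+\frac U2\sum_nb_n^\dagger b_n^\dagger b_nb_n,\qquad U>0.$$

Let $\Omega$ be a ground state with definite particle number $N$, chosen positive in the occupation basis. Define $f_s$ by the twist response at fixed $N$, and put $\bar g=\liminf_{L\to\infty}UN/L$.

*For small $\epsilon$, uniformly in $U$,*

$$\limsup_{L\to\infty}f_s\le(1+U)\,e^{-(1-\eta)\gamma\ell((1+\eta)\epsilon)}\le(1+U)\exp\!\big[-c\,\bar g^{-d/(d+2)}\big]. \tag{23}$$

The proof uses a lattice version of the density inequality of [20]. Let $\rho_n=\|b_n\Omega\|^2$ and $y_n=\sqrt{U\rho_n}$. Since $\Omega$ is a ground state, $\langle b_n^\dagger[\mathcal K,b_n]\rangle\ge0$. We evaluate the commutator and use

$$\langle b_n^\dagger b_{n\pm1}\rangle\le\sqrt{\rho_n\rho_{n\pm1}},\qquad\langle b_n^\dagger b_n^\dagger b_nb_n\rangle\ge\rho_n[\rho_n-1]_+.$$

This gives $(H-\mu)y+[y^2-U]_+\,y\le0$. At the maximum of $y$ it implies $y^2\le U+C$. It also shows that (14) applies to $y$, except within an $L$-independent distance of the closing bond.

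Next we bound the density from below. The coherent state with amplitudes $\Phi_n/\sqrt U$ has energy $-\sum\Phi_n^4/(2U)+O(1)$. The ground-state energy is at least $-\epsilon N-O(1)$, because the open chain has $H\ge E_0$ and the closing bond contributes $O(1)$. By (15),

$$\bar g\ge\frac1{2\epsilon}\int\Phi^4dx\ge c\,\epsilon^{1+d/2}. \tag{24}$$

Finally, imprint a site-dependent phase on $\Omega$. The current term vanishes because $\Omega$ is real. Optimizing the phase gives Leggett's bound

$$f_s\le\frac{L^2}{\sum_ny_n^2\;\sum_n(y_ny_{n+1})^{-1}}.$$

The first sum is controlled by (24). The second is bounded below by (14) and equidistribution, exactly as in the proof of (20). This proves the first inequality in (23). The second follows from (19) and (24).

We claim no lower bound on $f_s$ in the quantum problem, where the state may be a Bose glass with $f_s=0$.

### E. Time-of-flight signal

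The quasimomentum distribution of the condensate has Fourier coefficients $g^{-1}\int\Phi(x)\Phi(x+m\alpha)\,dx$. By Section II A, a well of weight $M$ contributes $M\sum_nu_nu_{n+m}+o(\epsilon)$ to the corresponding lattice sum. As $g\to0$, these coefficients therefore tend to $\sum_nu_nu_{n+m}$.

The distribution thus converges weakly to $\psi(p)^2$, the momentum profile of a single ideal-gas state. This accounts for the $g$-independent envelope found in the expansion simulations of [4].

## III. Conclusion

We have determined the weak-coupling ground state of the quasiperiodic lattice GPE whenever the ideal gas has a localized ground state. The three trends reported in [4] become exact laws. The density of centers grows as $g^{d/(d+2)}$, the localization length tends to its ideal-gas value, and the superfluid fraction is set by the longest empty stretch. The resulting upper bound on $f_s$ also holds for the Bose-Hubbard chain.

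The results concern the untrapped tight-binding model and are asymptotic in $g$. They do not give numerical values for the parameters of [4]. The critical point $\lambda=1$ and the shape of the steps in (22) remain open.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] G. Roati et al., Nature **453**, 895 (2008); B. Deissler et al., Nature Phys. **6**, 354 (2010).

[4] T. Schulte et al., arXiv:cond-mat/0609774.

[5] X. Deng et al., arXiv:0812.3479; A. Cetoli and E. Lundh, arXiv:1005.3641; S. Ray et al., arXiv:1506.07692.

[6] S. Lellouch and L. Sanchez-Palencia, arXiv:1407.5156; O. I. Utesov, Y. Kim and S. Flach, arXiv:2506.06642.

[7] P. Lugan et al., Phys. Rev. Lett. **98**, 170403 (2007).

[8] L. Fontanesi, M. Wouters and V. Savona, arXiv:0904.3643; R. Vosk and E. Altman, arXiv:1104.2063.

[9] R. Seiringer, J. Yngvason and V. A. Zagrebnov, J. Stat. Mech. P11007 (2012); M. Könenberg, T. Moser, R. Seiringer and J. Yngvason, arXiv:1407.3568.

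[10] E. Gottlob and U. Schneider, Phys. Rev. B **107**, 144202 (2023).

[11] H. Berestycki, F. Hamel and L. Rossi, Ann. Mat. Pura Appl. **186**, 469 (2007).

[12] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010), arXiv:0805.1761.

[13] J. Bourgain and M. Goldstein, Ann. of Math. **152**, 835 (2000); J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton, 2005).

[14] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[15] J. Liang, Y. Wang and J. Xu, arXiv:2610.05243.

[16] S. M. Kozlov, Math. USSR Sbornik **35**, 481 (1979).

[17] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[18] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[19] N. B. Slater, Proc. Cambridge Philos. Soc. **63**, 1115 (1967).

[20] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
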